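# A short proof that mean curvature flow contracts area decreasing maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savas-Halilaj and Smoczyk proved that, under a Ricci-type curvature condition, mean curvature flow deforms every strictly area decreasing map between compact manifolds to a constant. We give a short, self-contained proof. Comparison with the logistic equation shows that the differential decays exponentially. One blow-up, at the maximum of the Hessian, then gives both long-time existence and smooth convergence. We do not use Nash's embedding theorem, White's regularity theorem, or the evolution equation of the second fundamental form. The proof also covers complete noncompact targets.

## 1. Introduction

All manifolds are connected and without boundary. For a smooth map $f:(M^m,g_M)\to(N^n,g_N)$, let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be the singular values of $df$. The map is *strictly area decreasing* if $\lambda_1\lambda_2<1$ everywhere. Put
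$$
q_i=\frac{\lambda_i^2}{1+\lambda_i^2},\qquad E=q_1+q_2,\qquad\text{so that}\qquad
1-E=\frac{1-\lambda_1^2\lambda_2^2}{(1+\lambda_1^2)(1+\lambda_2^2)}. \tag{1}
$$
Thus $f$ is strictly area decreasing exactly when $E<1$.

**Theorem** ([SS1, Theorem A], with an explicit rate). *Let $M$ and $N$ be compact, with $m\ge2$. Suppose that for some constant $\sigma>0$*
$$
\sec_M>-\sigma,\qquad \operatorname{Ric}_M\ge(m-1)\sigma\ge(m-1)\sec_N .
$$
*Let $f_0:M\to N$ be smooth and strictly area decreasing. Then the mean curvature flow of its graph exists for all time and consists of graphs of strictly area decreasing maps $f_t$. These converge smoothly to a constant map.*

*Moreover, with $\kappa=\sigma+\min\sec_M>0$ and $E_0=\max_M E(\cdot,0)<1$,*
$$
\lambda_1^2\lambda_2^2\le E_0,\qquad \lambda_1^2\le\frac{E_0}{1-E_0}\,e^{-\kappa t/2}. \tag{2}
$$

### Previous proofs

The theorem extends results of Wang [Wa], Tsui–Wang [TW] and Lee–Lee [LL]. Its proof in [SS1] has four parts, the last two by reference to those papers.

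- **(a)** A maximum principle for a tensor on $\Lambda^2TM$ preserves the area decreasing condition.
- **(b)** A second estimate of ambient curvature terms gives a differential inequality for the Jacobian of the projection to $M$.
- **(c)** Finite-time singularities are excluded using a Nash embedding of $M\times N$, a monotonicity formula with error terms, a parabolic rescaling, and White's regularity theorem [Wh].
- **(d)** A separate argument treats $t\to\infty$. One shows that $df$ becomes small, and then bounds the second fundamental form $A$ through the evolution equation of $|A|^2$.

The most economical version I know in general codimension is that of Tsai–Tsui–Wang [TTW]; see also Lee–Tam–Wan [LTW]. Under related curvature hypotheses, [TTW] merges (a) and (b) by evolving the logarithmic determinant of the tensor in (a). It retains (c) and (d). For $\dim N=2$, Assimos–Savas-Halilaj–Smoczyk [ASS] use instead a mean curvature estimate and a Bernstein theorem for minimal graphs.

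### What is new

The proof below makes two changes.

1. **The argument that preserves $E<1$ also gives decay.** At a maximum of $E$, the curvature terms are bounded by an expression that factors. This makes $\max E$ a subsolution of the logistic equation, and (2) follows. The curvature hypotheses are used nowhere else.
2. **We blow up before using monotonicity.** We rescale at the global maximum of the Hessian, whether the maximal time is finite or infinite. The limit is a smooth ancient graph in Euclidean space, which we show directly to be flat. The Jacobian inequality and the monotonicity formula are therefore needed only in flat space.

This removes the curvature estimate in (b), the embedding, error terms and local regularity theory in (c), and the separate argument (d). No mean curvature estimate is needed.

As a by-product, Section 7 shows that $N$ need only be complete. Noncompact targets were treated for length decreasing maps in [SS2], and for surfaces of bounded geometry in [ASS].

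Several ingredients are known, although we derive them here.

- The quantity $2(1-E)$ is the least eigenvalue of the tensor of [TW]. Lemma 1 and the treatment of its quadratic terms go back to that paper.
- The splitting (8) of the curvature terms is from [SS1].
- The Jacobian inequality (10), and its integration against the backward heat kernel, come from [Wa, TW].
- Flatness of ancient flows of Gaussian area one is the observation underlying [Wh].
- Blow-up followed by a Liouville theorem is a standard scheme, used for Lagrangian graphs in [TTW2]. Rigidity theorems related to Proposition 3 appear in [QX].

## 2. The equation

Let $\nabla^2f=\nabla df$ be the Hessian of $f$ with respect to $g_M$ and $g_N$. The graph of $f$ has metric $g=g_M+f^*g_N$ and second fundamental form $A(\partial_i,\partial_j)=(0,\nabla^2_{ij}f)^\perp$. Hence the graphs $\Sigma_t$ of $f_t$ have normal velocity $H$ exactly when
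$$
\partial_tf=g^{ij}\nabla^2_{ij}f. \tag{3}
$$
We use two textbook facts about this parabolic system.

**Short-time existence.** There is a unique smooth solution on a maximal interval $[0,T)$. If each derivative of $f$ is bounded on $M\times[0,T)$, then $T=\infty$.

**Schauder estimates.** In coordinates, (3) reads
$$
\partial_tu^\alpha=a^{ij}(x,u,Du)\,u^\alpha_{ij}+b^\alpha(x,u,Du),
$$
with $a,b$ smooth and $a$ positive definite. Bounds for $u,Du,D^2u$ on a parabolic cylinder give bounds for all derivatives of $u$ on any smaller cylinder with the same top time. The constants depend only on the given bounds, the cylinders, the ellipticity of $a$, and bounds for $a,b$ and their derivatives.

Indeed, the equation bounds $\partial_tu$. By interpolation, $Du$ is then Lipschitz in $x$ and $\frac12$-Hölder in $t$. So each $u^\alpha$ solves a scalar linear equation with Hölder coefficients, and one iterates the interior estimates of [K, Chapter 8].

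## 3. One computation

This section applies in any Riemannian product. Parametrize $\Sigma_t$ with velocity $H$, and let $L=\partial_t-\Delta_{\Sigma_t}$.

Fix a point $z\in\Sigma_{t_0}$. Choose orthonormal bases $a_i$ of $TM$ and $b_\alpha$ of $TN$ there with $df(a_i)=\lambda_ib_i$. To treat all dimensions together, set $a_\alpha=0$ for $\alpha>m$, $b_\alpha=0$ for $\alpha>n$, and $\lambda_\alpha=q_\alpha=0$ for $\alpha>\min(m,n)$. Latin indices run from $1$ to $m$. The vectors
$$
e_i=\frac{a_i+\lambda_ib_i}{\sqrt{1+\lambda_i^2}},\qquad
\nu_\alpha=\frac{b_\alpha-\lambda_\alpha a_\alpha}{\sqrt{1+\lambda_\alpha^2}}
$$
give orthonormal bases of the tangent and normal spaces, with $\nu_\alpha=0$ for $\alpha>n$. Write
$$
A_{ik}=A(e_i,e_k),\qquad h^\alpha_{ik}=\langle A_{ik},\nu_\alpha\rangle,\qquad
p_i=\frac{\lambda_i}{1+\lambda_i^2}=\sqrt{q_i(1-q_i)} .
$$
Let $K^M_{ik}=\sec_M(a_i,a_k)$ and $K^N_{ik}=\sec_N(b_i,b_k)$, where $K^N_{ik}=0$ if $b_i$ or $b_k$ vanishes.

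The orthogonal projection $\pi:T(M\times N)\to TN$ is parallel. At $z$ it satisfies
$$
\pi e_i=q_ie_i+p_i\nu_i,\qquad |\pi A_{ik}|^2=\sum_\alpha(1-q_\alpha)(h^\alpha_{ik})^2. \tag{4}
$$

Let $\bar\nabla$ be the ambient connection. Extend the $e_i$ to a local orthonormal tangent frame, first by parallel transport in $\Sigma_{t_0}$ along geodesics from $z$, and then in time by requiring $\bar\nabla_te_i$ to be normal. The functions
$$
Q_{ij}=\langle\pi e_i,e_j\rangle
$$
form a smooth symmetric matrix. Its eigenvalues at each point are the $q_i$ of that point, and it is diagonal at $(z,t_0)$.

**Lemma 1.** *At $(z,t_0)$,*
$$
e_k(Q_{ij})=p_jh^j_{ik}+p_ih^i_{jk}, \tag{5}
$$
$$
LQ_{ii}=2\sum_{k,\alpha}(q_i+q_\alpha-1)(h^\alpha_{ik})^2-p_i^2\,\mathcal R_i, \tag{6}
$$
*where $\mathcal R_i=2\sum_{k\ne i}\big((1-q_k)K^M_{ik}-q_kK^N_{ik}\big)$.*

*Proof.* By the choice of frame, at $(z,t_0)$ we have $\bar\nabla_ke_i=A_{ik}$, $\bar\nabla_te_i=\nabla^\perp_iH$, and
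$$
\bar\nabla_k\bar\nabla_ke_i=(\nabla^\perp_kA)_{ik}-\sum_j\langle A_{ik},A_{jk}\rangle e_j .
$$
The first identity and (4) give (5).

Let $R$ be the ambient curvature tensor, with $\langle R(a,b)b,a\rangle=\sec(a,b)$ for orthonormal $a,b$. By the Codazzi equation,
$$
Le_i:=\bar\nabla_te_i-\sum_k\bar\nabla_k\bar\nabla_ke_i
=\sum_{j,k}\langle A_{ik},A_{jk}\rangle e_j+\sum_k\big(R(e_i,e_k)e_k\big)^\perp .
$$
The product rule gives $LQ_{ii}=2\langle Le_i,\pi e_i\rangle-2\sum_k|\pi A_{ik}|^2$. Since the metric is a product, for $k\ne i$ we have
$$
\langle R(e_i,e_k)e_k,\nu_i\rangle=-p_i\big((1-q_k)K^M_{ik}-q_kK^N_{ik}\big).
$$
Substituting this and (4) yields (6). ∎

## 4. Decay of the differential

**Proposition 2.** *Under the hypotheses of the Theorem, (2) holds on $M\times[0,T)$.*

*Proof.* Fix $y_0\in(E_0,1)$, and let $y(t)\in(0,1)$ solve
$$
y'=-\frac\kappa2\,y(1-y),\quad y(0)=y_0;\qquad\text{that is,}\qquad
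\frac y{1-y}=\frac{y_0}{1-y_0}\,e^{-\kappa t/2}.
$$
We claim that $E<y$. By (1), $\lambda_1^2\lambda_2^2\le E$ and $\lambda_1^2\le E/(1-E)$. So the claim gives (2) on letting $y_0\downarrow E_0$.

Suppose that $E=y$ for the first time at $(z,t_0)$. Then $t_0>0$. In the frame of Section 3, put $\varphi=Q_{11}+Q_{22}$. Since $E$ is the sum of the two largest eigenvalues of $Q$, we have $\varphi\le E\le y$ for $t\le t_0$, with equality at $(z,t_0)$. At that point, therefore,
$$
d\varphi=0\ \text{ on }T_z\Sigma_{t_0},\qquad L\varphi\ge y'=-\frac\kappa2E(1-E). \tag{7}
$$
Also $0<E<1$ there. Hence $p_1>0$, $q_i+q_\alpha<1$ for $\alpha\ne i$, and $q_k<\frac12$ for $k\ge2$. We now add (6) for $i=1,2$.

*The quadratic terms.* Those with $\alpha\ne i$ are nonpositive. By (5) and (7), $p_1h^1_{1k}=-p_2h^2_{2k}$. Since
$$
p_1^2-p_2^2=(q_1-q_2)(1-E)\ge0,
$$
it follows that $|h^1_{1k}|\le|h^2_{2k}|$. As $2q_2-1<0$, the remaining terms satisfy
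$$
(2q_1-1)(h^1_{1k})^2+(2q_2-1)(h^2_{2k})^2\le2(E-1)(h^1_{1k})^2\le0 .
$$

*The curvature terms.* Since $K^N_{ik}\le\sigma$,
$$
\mathcal R_i\ge\sum_{k\ne i}(K^M_{ik}-\sigma)+\sum_{k\ne i}(1-2q_k)(K^M_{ik}+\sigma). \tag{8}
$$
The first sum is nonnegative by the Ricci bound. In the second, the terms with $k\ge3$ are positive. Discarding these, we obtain
$$
\begin{aligned}
L\varphi&\le-(K^M_{12}+\sigma)\big[q_1(1-q_1)(1-2q_2)+q_2(1-q_2)(1-2q_1)\big]\\
&=-(K^M_{12}+\sigma)(1-E)(E-2q_1q_2).
\end{aligned}
$$
Finally, $K^M_{12}+\sigma\ge\kappa$ and $2q_1q_2\le E^2/2<E/2$. Thus $L\varphi<-\frac\kappa2E(1-E)$, contradicting (7). ∎

## 5. Ancient area decreasing graphs are flat

**Proposition 3.** *Let $u:\mathbb R^m\times(-\infty,0]\to\mathbb R^n$ be a smooth solution of (3) for the Euclidean metrics. Suppose that $Du$ and $D^2u$ are bounded, and that $\lambda_1\lambda_2\le1-\delta$ for some $\delta>0$. Then $D^2u\equiv0$.*

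*Proof.* After a translation, it suffices to assume $u(0,0)=0$ and prove $D^2u(0,0)=0$. By the Schauder estimates, every derivative of $u$ of positive order is bounded.

**Step 1: Huisken's formula** [H, EH]. Let $X$ be the position vector. For $t<0$ put
$$
\rho=(4\pi|t|)^{-m/2}e^{-|X|^2/(4|t|)},\qquad W=H+\frac{X^\perp}{2|t|}.
$$
From $\partial_tX=\Delta X=H$ one gets $(\partial_t+\Delta)\rho=(|H|^2-|W|^2)\rho$. Also $\partial_td\mu=-|H|^2d\mu$. So, for any function $\psi$ that is bounded together with its derivatives,
$$
\frac d{dt}\int_{\Sigma_t}\psi\rho\,d\mu=\int_{\Sigma_t}\big(L\psi-\psi|W|^2\big)\rho\,d\mu. \tag{9}
$$
The derivative bounds and the Gaussian decay of $\rho$ justify the integration by parts.

**Step 2: the Jacobian.** The function
$$
v=\tfrac12\log\det(I+Du^{\mathsf T}Du)=-\tfrac12\log\det(I-Q)
$$
is nonnegative, and is bounded together with its derivatives. Differentiating in the frame of Section 3 gives
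$$
Lv=\frac12\sum_i\frac{LQ_{ii}}{1-q_i}-\frac12\sum_{i,j,k}\frac{(e_kQ_{ij})^2}{(1-q_i)(1-q_j)} .
$$
Insert (5) and (6), with $\mathcal R_i=0$. The sum $\sum_{i,j,k}\frac{q_j}{1-q_i}(h^j_{ik})^2$ occurs once with each sign. What remains is
$$
Lv=-|A|^2-\sum_{i,j,k}\lambda_i\lambda_jh^j_{ik}h^i_{jk}\le-\delta|A|^2. \tag{10}
$$
For the inequality, the summands with $i=j$ are nonnegative. The others total at most $(1-\delta)|A|^2$ in absolute value, by Cauchy–Schwarz.

**Step 3: the Gaussian area is at least one.** For $r>0$ let $u_r(x)=r^{-1}u(rx,-r^2)$. These maps are uniformly Lipschitz, and
$$
\Theta(r):=\int_{\Sigma_{-r^2}}\rho\,d\mu
=(4\pi)^{-m/2}\int_{\mathbb R^m}e^{-(|x|^2+|u_r|^2)/4}\sqrt{\det(I+Du_r^{\mathsf T}Du_r)}\;dx .
$$
The last integrand is at most $Ce^{-|x|^2/4}$. Thus $\Theta$ is bounded, and dominated convergence applies in the limits below. If $u_r$ is replaced by an affine map, the right side equals $e^{-d^2/4}\le1$, where $d$ is the distance from the origin to its graph.

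As $r\to0$, $u_r$ tends in $C^1_{\rm loc}$ to the linear map $Du(0,0)$, so $\Theta(r)\to1$. By (9) with $\psi=1$, $\Theta$ is nondecreasing in $r$. Hence $\Theta\ge1$.

It follows that $u_r(0)$ is bounded in $r$. Indeed, $\Theta$ would tend to $0$ along any sequence with $|u_r(0)|\to\infty$.

**Step 4: the Gaussian area is at most one.** Take $\psi=v$ in (9). Since $0\le\int v\rho\,d\mu\le C$, inequality (10) gives
$$
\int_{-\infty}^0\int_{\Sigma_t}|A|^2\rho\,d\mu\,dt<\infty .
$$
We have $d\mu\ge dx$, and $|D^2u|\le C|A|$ because $Du$ is bounded. Substituting $t=-r^2$ and rescaling $x$, we obtain
$$
\int_0^\infty\frac{dr}r\int_{\mathbb R^m}|D^2u_r|^2\,e^{-(|x|^2+|u_r|^2)/4}\,dx<\infty .
$$
So the inner integral tends to $0$ along some sequence $r_j\to\infty$. By Step 3 the $u_r$ are locally uniformly bounded, and hence $D^2u_{r_j}\to0$ in $L^2_{\rm loc}$.

By Rellich's theorem, a subsequence converges in $W^{1,2}_{\rm loc}$ to a map with zero Hessian, that is, to an affine map. We may assume that the maps and their gradients also converge almost everywhere. Therefore $\lim\Theta(r_j)\le1$.

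**Step 5: conclusion.** By monotonicity, $\Theta\equiv1$. So (9) with $\psi=1$ gives $W=0$, that is, $X^\perp=2tH$ for all $t<0$. Letting $t\to0$ gives $X^\perp=0$ on $\Sigma_0$. This says that
$$
u(x,0)=\sum_ix^i\,\partial_iu(x,0).
$$
Differentiating twice at $x=0$ gives $D^2u(0,0)=2D^2u(0,0)$. Hence $D^2u(0,0)=0$. ∎

## 6. Proof of the Theorem

Let $f$ solve (3) on its maximal interval $[0,T)$, where $T\le\infty$. By Proposition 2, it satisfies (2).

**The Hessian is bounded.** Suppose not. Then there are points $(x_j,t_j)$ with $t_j\to T$ and
$$
\Lambda_j:=|\nabla^2f|(x_j,t_j)=\max_{M\times[0,t_j]}|\nabla^2f|\longrightarrow\infty .
$$
Multiply $g_M$ and $g_N$ by $\Lambda_j^2$, and use $\Lambda_j^2(t-t_j)$ as the new time. This preserves (3) and the singular values. The rescaled solutions are defined on the intervals $[-\Lambda_j^2t_j,0]$, which exhaust $(-\infty,0]$. They satisfy $|\nabla^2f|\le1$, with equality at $(x_j,0)$. By (3) they also satisfy $|\partial_tf|\le\sqrt m$.

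Use normal coordinates for the rescaled metrics, centred at $x_j$ and $f(x_j,t_j)$. Since $M$ and $N$ are compact, these charts exhaust $\mathbb R^m$ and $\mathbb R^n$, and the metrics converge locally smoothly to the Euclidean ones. The solutions become maps $u_j$ with $u_j(0,0)=0$. On each compact subset of $\mathbb R^m\times(-\infty,0]$, the bounds above and (2) show that $u_j$ is defined for large $j$, with $u_j,Du_j,D^2u_j$ uniformly bounded.

By the Schauder estimates and Arzelà–Ascoli, a subsequence converges locally smoothly, up to and including time $0$. The limit $u$ is a Euclidean solution of (3) with
$$
\lambda_1^2\le\frac{E_0}{1-E_0},\qquad\lambda_1\lambda_2\le\sqrt{E_0}<1,\qquad|D^2u|\le1=|D^2u(0,0)| .
$$
This contradicts Proposition 3.

**Long-time existence.** Now $df$, $\nabla^2f$ and $\partial_tf$ are bounded on $M\times[0,T)$. The Schauder estimates, applied on coordinate cylinders of a fixed size, bound each derivative of $f$ uniformly on $M\times[0,T)$. Hence $T=\infty$. The mean curvature flow therefore exists and is graphical for all time. By (2), every $f_t$ is strictly area decreasing.

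**Convergence.** For a tensor field $\omega$ on $M$ with values in $f_t^*TN$, Taylor's formula in a parallel frame along geodesics gives Landau's inequality
$$
\|\nabla\omega\|_\infty^2\le C\,\|\omega\|_\infty\|\nabla^2\omega\|_\infty,
$$
with $C$ independent of $t$. Apply it successively to $\omega=df,\nabla df,\dots$. By (2) and the uniform derivative bounds, each $\nabla^kdf_t$ tends to zero exponentially.

By (3), so does $\partial_tf$. Thus $f_t$ converges uniformly, and the limit is constant because $df_t\to0$. The convergence is smooth because all derivatives tend to zero. ∎

## 7. Complete targets

**Corollary.** *The Theorem remains true if $N$ is only assumed complete.*

*Proof.* Proposition 2 does not use compactness of $N$. Section 6 needs only that the images $f_t(M)$, $t<T$, lie in one compact set. We verify this.

By (2),
$$
0\le\operatorname{Vol}(\Sigma_t)-\operatorname{Vol}(M)\le Ce^{-\kappa t/2}.
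$$
Also $|\partial_tf|\le C|H|$, because $H=(0,\partial_tf)^\perp$ and $df$ is bounded. Since $\frac d{dt}\operatorname{Vol}(\Sigma_t)=-\int|H|^2d\mu$, we get
$$
\int_s^T\!\!\int_M|\partial_tf|^2\,d\mathrm{vol}_{g_M}\,dt\le Ce^{-\kappa s/2}\qquad(0\le s<T).
$$
Apply Cauchy–Schwarz on unit time intervals and sum. This gives
$$
\int_M\operatorname{dist}(f_t,f_0)\,d\mathrm{vol}_{g_M}\le C\qquad\text{for all }t<T.
$$
Since the $f_t$ are uniformly Lipschitz, their images lie in a fixed closed ball of $N$. This ball is compact by completeness. ∎
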